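\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\oDelta}{\overline{\Delta}}
\newcommand{\oG}[1]{\overline{\Gamma_{#1}^+}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Nonexistence for a boundary Yamabe-type problem]{Nonexistence for the fully nonlinear boundary Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Escobar's higher-dimensional Riemann mapping problem has a fully nonlinear analogue, in which one seeks an admissible conformal metric with zero $\sigma_k$-curvature and constant boundary $H_k$-curvature. We show that this problem can fail to have a solution for every $k\geq2$ and in every dimension at least $2k$. Any compact manifold with boundary becomes a counterexample after a local modification of its boundary which preserves the diffeomorphism type, and it remains one under small perturbations of the metric. There are also counterexamples among Euclidean domains carrying a conformal metric for which all the curvatures $\sigma_j$ and $H_j$, $j\leq k$, are positive. The obstruction does not involve the interior equation, so it also gives a negative answer to a question of Chang and Chen. Finally, we show that an admissible metric with strictly convex boundary need not be conformal to any solution at which the boundary operator is elliptic.
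\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The first thing one asks of a geometric variational problem is whether it has a solution. For Escobar's generalization~\cite{Escobar} of the Riemann Mapping Theorem the answer is as good as possible. By work of Escobar, Marques~\cite{Marques05,Marques07}, Almaraz~\cite{Almaraz}, Mayer and Ndiaye~\cite{MayerNdiaye} and others, every compact manifold with boundary of dimension at least three and nonnegative scalar curvature is conformal to a scalar flat manifold whose boundary has constant mean curvature. No assumption on the shape of the boundary is needed. In particular, the result applies to every smooth bounded Euclidean domain.

This problem is the first member of a family. Let $(X^{n+1},g)$ be a compact Riemannian manifold with boundary $M^n$, and let $1\leq k\leq\frac{n+1}{2}$. The $\sigma_k$-curvature~\cite{Viaclovsky} is the $k$-th elementary symmetric function of the eigenvalues of the Schouten tensor $P$. S.~Chen~\cite{Chen} found the matching boundary invariant $H_k$. It is the mean curvature if $k=1$, and it is the Chern--Gauss--Bonnet boundary integrand if $n+1=2k$ and $g$ is locally conformally flat. The pair $(\sigma_k;H_k)$ is variational if $k\leq2$ or $g$ is locally conformally flat. The analogue of Escobar's problem, studied by Case and Wang~\cite{CaseWang18,CaseWang20} and by Case, Moreira and Wang~\cite{CMW}, is to find a conformal metric such that
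\begin{equation}
\label{eqn:problem}
\begin{cases}
\sigma_k=0, & \text{in $X$},\\
H_k=\text{const}, & \text{on $M$}.
\end{cases}
\end{equation}
Solutions are sought in the closure of the cone $\Gamma_k^+=\{\sigma_1,\dotsc,\sigma_k>0\}$. As the interior equation is degenerate, the natural regularity is $C^{1,1}$ (cf.\ \cite{Guan}). We therefore call $g_u:=e^{-2u}g$ \emph{$k$-admissible} if $u\in C^{1,1}(X)$ and the Schouten tensor of $g_u$ lies in $\oG{k}$ almost everywhere. The $H_k$-curvature of such a metric is defined almost everywhere on $M$, and boundary conditions are understood in this sense. Every $k$-admissible metric with $k\geq2$ is $2$-admissible.

A companion problem asks whether each $g\in\Gamma_k^+$ is conformal to a $k$-admissible metric with
\begin{equation}
\label{eqn:chang_chen}
\begin{cases}
\sigma_k=1, & \text{in $X$},\\
H_l=c, & \text{on $M$},
\end{cases}
\end{equation}
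where $2\leq l\leq k$ and $c\in\bR$ are given. It was posed by Chang and Chen~\cite{ChangChen} for $l=k$ and $c=0$, and in general by Chu, Li and Li~\cite[Question~1.1]{CLL}.

Most of what is known about these problems concerns umbilic boundaries. In that setting there are the existence theorems of S.~Chen~\cite{Chen}, the Liouville theorems of Wei~\cite{Wei} and Chu, Li and Li~\cite{CLL}, and the Obata-type theorems of Case and Wang~\cite{CaseWang18} and X.~Chen and Wei~\cite{ChenWei26}. For nonumbilic boundaries, Case, Moreira and Wang~\cite{CMW} proved by bifurcation from symmetric examples that solutions of~\eqref{eqn:problem} need not be unique. The closest negative results known to us concern a different boundary condition, prescribed negative mean curvature, for which local $C^2$-estimates fail~\cite{LiNguyen,ChenWei23}. To our knowledge, the solvability of~\eqref{eqn:problem} and~\eqref{eqn:chang_chen} for general boundaries has remained open.

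Our main result is that neither problem is solvable in general. This happens for every $k\geq2$, in every dimension, and on every manifold.

\begin{thm}
\label{thm:main}
Let $(X^{n+1},g)$, $n\geq3$, be a compact Riemannian manifold with boundary, and let $O\subset X$ be an open set which meets $\partial X$. Then there are a smooth compact domain $X'\subset X$, diffeomorphic to $X$ and equal to $X$ outside $O$, and a $C^2$-neighborhood $\mathcal N$ of $g|_{X'}$ with the following property. If $g'\in\mathcal N$ and $2\leq k\leq\frac{n+1}{2}$, then no $2$-admissible metric on $X'$ conformal to $g'$ has constant $H_k$-curvature.
\end{thm}

The metric $g$ itself is not changed. Thus, if $g$ is in $\Gamma_k^+$ or is locally conformally flat, then so is its restriction to $X'$. Taking $X$ to be a spherical cap, we obtain a smooth domain in $\bR^{n+1}$, diffeomorphic to a ball, on which~\eqref{eqn:problem} has no admissible solution for any $k\geq2$, and~\eqref{eqn:chang_chen} has none for any choice of $k$, $l$ and $c$.

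One might hope to restore existence by also imposing positivity on the boundary, as in the cones used in~\cite{CaseWang20}. This does not help.

\begin{thm}
\label{thm:positive}
For every $n\geq3$ there are a smooth compact domain $\Omega\subset\bR^{n+1}$ with connected boundary, and a smooth metric $g$ on $\Omega$ conformal to the Euclidean metric, such that:
\begin{enumerate}
\item $g\in\Gamma_n^+$, and $H_j^g>0$ for $1\leq j\leq\frac{n+1}{2}$;
\item if $2\leq k\leq\frac{n+1}{2}$, then no $2$-admissible metric conformal to $g$ has constant $H_k$-curvature.
\end{enumerate}
\end{thm}

When $n=3$, this domain has positive Yamabe constant and $\int\sigma_2+\oint H_2>0$. Hence the umbilicity hypothesis cannot be removed from S.~Chen's four-dimensional existence theorem~\cite[Theorem~1]{Chen}.

For $k\geq2$ the boundary condition is of second order. Its principal symbol is a tensor $S_{k-1}$ on $M$, recalled in Section~\ref{sec:bg}, and the theory in~\cite{CMW} is developed under the assumption $S_{k-1}>0$. We call a $k$-admissible metric \emph{elliptic} if $S_{k-1}\geq0$ almost everywhere. The two theorems above exclude all solutions, elliptic or not, but the metric in Theorem~\ref{thm:positive} is not itself elliptic. Our last result shows that the problem cannot be solved within the elliptic class either, even if one starts from a strictly elliptic metric with strictly convex boundary.

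\begin{thm}
\label{thm:elliptic}
Let $2\leq k\leq\frac{n+1}{2}$. There is a nonempty $C^2$-open set of metrics $g$ on $\overline{B}{}^2\times S^{n-1}$ such that:
\begin{enumerate}
\item $g\in\Gamma_k^+$, the boundary is strictly convex, $S_{k-1}^g>0$, and $H_j^g>0$ for $1\leq j\leq k$;
\item no elliptic $k$-admissible metric conformal to $g$ has constant $H_k$-curvature.
\end{enumerate}
If $(n+1-2k)^2>n+1$, then this set contains a metric conformal to a solid torus of revolution in $\bR^{n+1}$.
\end{thm}

Theorem~\ref{thm:elliptic} says nothing about nonelliptic solutions. Also, when $k\geq3$ and $(n+1-2k)^2\leq n+1$, we do not obtain locally conformally flat examples for it. We do not know whether~\eqref{eqn:problem} is solvable on every convex Euclidean domain.

None of the proofs uses the interior equation, and none requires a priori estimates or blow-up analysis. The starting point is that the restriction of $P$ to $TM$ has nonnegative trace for every $2$-admissible metric. Along a minimal piece of the boundary, this forces the conformal factor to be almost constant. At a maximum point it also controls the normal derivative and the full tangential Hessian, which is all that $H_k$ depends on. So on a boundary with many almost minimal pieces, the $H_k$-curvature cannot be altered on all of them. The mean curvature of such a piece is already constant, which is why there is no obstruction when $k=1$.

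Several ingredients are classical. The integral estimate in Section~\ref{sec:rigidity} is Moser's logarithmic estimate~\cite{Moser}. Deducing nonexistence by touching at the boundary is in the spirit of Serrin~\cite{Serrin}. Two sheets joined by many catenoidal necks are familiar from doubling constructions~\cite{Kapouleas}. The examples for Theorem~\ref{thm:elliptic} are modeled on the products of a small geodesic ball and a sphere in~\cite{CMW}, with the ball replaced by a nonround convex disc.

The rest of the paper is arranged as follows.

In Section~\ref{sec:bg} we recall the $H_k$-curvature, derive the boundary constraint satisfied by admissible metrics, and compute $H_k$ when $n-1$ principal curvatures agree.

In Section~\ref{sec:rigidity} we prove a general obstruction, Theorem~\ref{thm:rigidity}.

In Section~\ref{sec:example} we construct the examples which prove Theorems~\ref{thm:main}, \ref{thm:positive} and~\ref{thm:elliptic}.

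\section{The $H_k$-curvature of admissible metrics}
\label{sec:bg}

We use the following standard facts~\cite{CNS}. The cone $\oG{k}$ of symmetric matrices is closed and convex. The derivative of $\sigma_j$ at $Q$ is the Newton tensor $T_{j-1}(Q)$, which is positive definite if $Q\in\Gamma_j^+$. If $Q\in\Gamma_k^+$ (resp.\ $\oG{k}$), then the restriction of $Q$ to a hyperplane lies in $\Gamma_{k-1}^+$ (resp.\ $\oG{k-1}$).

Given symmetric $n\times n$ matrices $Q$ and $A$, define $\sigma_{m,i}(Q,A)$ by
\[
\sigma_m(xQ+yA)=\sum_{i=0}^m\binom{m}{i}\sigma_{m,i}(Q,A)\,x^iy^{m-i},
\]
and set
\begin{equation}
\label{eqn:Hk}
\sH_k(Q,A):=\sum_{i=0}^{k-1}\frac{(2k-i-1)!\,(n+1-2k+i)!}{i!\,(n+1-k)!\,(2k-2i-1)!!}\,\sigma_{2k-i-1,i}(Q,A).
\end{equation}
Let $\sS_{k-1}(Q,A)$ be the gradient of $\sH_k$ with respect to $Q$.

Now let $(X^{n+1},g)$ be compact, with boundary inclusion $\iota\colon M\to X$. Denote by $h$ the induced metric, by $\eta$ the outward unit normal, by $A=\nabla\eta$ the second fundamental form, and by $H=\frac1n\tr A$ the mean curvature. Bars indicate operators of $h$, and we use $h$ to identify symmetric tensors on $M$ with matrices. Then
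\[
H_k=\sH_k(\iota^\ast P,A),\qquad S_{k-1}=\sS_{k-1}(\iota^\ast P,A).
\]
These agree with the definitions in~\cite{CaseWang18,CMW}, because the gradient of $\sigma_{m,i}$ in $Q$ is $\frac im$ times the corresponding mixed Newton tensor.

The Schouten tensor of $g_u=e^{-2u}g$ is $P+\nabla^2u+du\otimes du-\frac12|\nabla u|^2g$. Write $\tau:=\eta u$. Since $\iota^\ast\nabla^2u=\onabla^2u+\tau A$, the restriction of this tensor to $TM$ is $Q_u[\onabla^2u]$, where
\begin{equation}
\label{eqn:Q}
Q_u[B]:=\iota^\ast P+B+\tau A+\onabla u\otimes\onabla u-\tfrac12\bigl(|\onabla u|^2+\tau^2\bigr)h .
\end{equation}
By homogeneity,
\begin{equation}
\label{eqn:conformal}
H_k^{g_u}=e^{(2k-1)u}\,\sH_k\bigl(Q_u[\onabla^2u],A-\tau h\bigr),
\end{equation}
and $S_{k-1}^{g_u}$ is a positive multiple of $\sS_{k-1}(Q_u[\onabla^2u],A-\tau h)$. Taking the trace of~\eqref{eqn:Q} and completing the square in $\tau$ gives
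\begin{equation}
\label{eqn:trace}
\tr Q_u[B]=\tr B-\frac{n-2}{2}|\onabla u|^2-\frac n2(\tau-H)^2+V,
\end{equation}
where
\[
V:=\frac n2H^2+\tr\iota^\ast P .
\]
(For the ball, compare~\cite[Section~2]{CaseWang20}.)

\begin{lem}
\label{lem:boundary}
If $g_u$ is $k$-admissible, $k\geq2$, then $Q_u[\onabla^2u]\in\oG{k-1}$ almost everywhere on $M$. In particular,
\begin{equation}
\label{eqn:subharmonic}
\oDelta u\geq\frac{n-2}{2}|\onabla u|^2+\frac n2(\tau-H)^2-V .
\end{equation}
\end{lem}

\begin{proof}
If $u\in C^2(X)$, this is the restriction property of the cones. In general, let $M_s$ be the hypersurface at distance $s$ from $M$, identified with $M$ by the normal exponential map. By Fubini's theorem and the restriction property, for almost every small $s$ the tensor~\eqref{eqn:Q} formed on $M_s$ lies in $\oG{k-1}$ almost everywhere. As $s\to0$, the function $u$ and its first derivatives converge uniformly, and its tangential second derivatives are bounded. Hence these tensors converge weakly-$\ast$ in $L^\infty$ to $Q_u[\onabla^2u]$. The cone is closed and convex, so it contains the limit almost everywhere. Inequality~\eqref{eqn:subharmonic} now follows from~\eqref{eqn:trace}.
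\end{proof}

The next lemma, a form of Bony's maximum principle, lets us argue at maximum points as if $u$ were twice differentiable there.

\begin{lem}
\label{lem:contact}
Let $k\geq2$ and let $g_u$ be $k$-admissible with $H_l^{g_u}=c$. Suppose that $u|_M-\phi$ has a local maximum at $p\in M$, where $\phi$ is smooth. Then $\onabla u(p)=\onabla\phi(p)$, and there is a symmetric form $B\leq\onabla^2\phi(p)$ such that, at $p$,
\[
Q_u[B]\in\oG{k-1},\qquad e^{(2l-1)u}\,\sH_l\bigl(Q_u[B],A-\tau h\bigr)=c .
\]
If $g_u$ is elliptic, then we may also arrange that $\sS_{k-1}(Q_u[B],A-\tau h)\geq0$.
\end{lem}

\begin{proof}
Choose coordinates $x$ on $M$ centered at $p$. The function $v=u-\phi-|x|^4$ is semiconvex and has a strict local maximum at $p$. By Jensen's lemma~\cite[Lemma~A.3]{CIL}, for each small $r>0$ there is a set of positive measure of points in $\{|x|\leq r\}$ at which $v$, plus a linear function of slope at most $r$, attains its maximum over this ball. Choose such a point $p_r$ in the open ball at which $u|_M$ is twice differentiable and all the stated conditions hold with $B=\onabla^2u(p_r)$. This is possible since they hold almost everywhere. Then $\onabla^2(u-\phi)(p_r)\leq o(1)$ as $r\to0$. The forms $\onabla^2u(p_r)$ are bounded, so a subsequence converges to some $B\leq\onabla^2\phi(p)$. The conditions are closed, so they pass to the limit.
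\end{proof}

In all our model examples, at least $n-1$ of the principal curvatures agree. In this case $\sH_k$ has a simple form.

\begin{lem}
\label{lem:formula}
Let $A=\kappa I+\omega\,e\otimes e$ for a unit vector $e$, and let $Q'$ denote the restriction of $Q$ to $e^\perp$. Then
\begin{equation}
\label{eqn:formula}
\sH_k(Q,A)=\sum_{i=0}^{k-1}c_i\,\kappa^{2(k-1-i)}\Bigl[(n-i)\,\kappa\,\sigma_i(Q)+(2k-2i-1)\,\omega\,\sigma_i(Q')\Bigr],
\end{equation}
where $c_i=\frac{(n-1-i)!}{(n+1-k)!\,(2k-2i-1)!!}>0$. Moreover, if $k\geq2$, then:
\begin{enumerate}
\item if $Q\in\oG{k-1}$ and $\sS_{k-1}(Q,A)\geq0$, then $\kappa\geq0$;
\item if $Q\in\oG{k-1}$, $\kappa\geq0$, $\omega\geq0$ and $Q(e,e)\leq-\alpha<0$, then $\sH_k(Q,A)\geq c_{k-1}\alpha^{k-1}\omega$;
\item if $Q,Q'\in\Gamma_{k-1}^+$, $\kappa>0$ and $\omega\geq0$, then $\sS_{k-1}(Q,A)>0$ and $\sH_j(Q,A)>0$ for $1\leq j\leq k$.
\end{enumerate}
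\end{lem}

\begin{proof}
We have
\[
\sigma_m(xQ+yA)=\sigma_m(xQ+y\kappa I)+y\omega\,\sigma_{m-1}(xQ'+y\kappa I').
\]
Comparing the coefficients of $x^iy^{m-i}$ yields
\[
\sigma_{m,i}(Q,A)=\frac{i!\,(n-1-i)!}{m!\,(n-m)!}\,\kappa^{m-i-1}\Bigl[(n-i)\kappa\,\sigma_i(Q)+(m-i)\,\omega\,\sigma_i(Q')\Bigr].
\]
Inserting this with $m=2k-i-1$ into~\eqref{eqn:Hk} gives~\eqref{eqn:formula}.

(1) Differentiating~\eqref{eqn:formula} in the direction $e\otimes e$ gives
\[
\sS_{k-1}(Q,A)(e,e)=\sum_{i=1}^{k-1}c_i(n-i)\,\kappa^{2k-2i-1}\sigma_{i-1}(Q').
\]
Every power of $\kappa$ here is odd, $\sigma_0(Q')=1$, and $\sigma_{i-1}(Q')\geq0$ by the restriction property. So the sum is negative if $\kappa<0$.

(2) The block diagonal matrix $Q(e,e)\oplus Q'$ is the average of $Q$ and its reflection in $e^\perp$, so it lies in $\oG{k-1}$. Hence
\[
Q(e,e)\,\sigma_{i-1}(Q')+\sigma_i(Q')\geq0\qquad\text{for }1\leq i\leq k-1.
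\]
By induction, $\sigma_i(Q')\geq\alpha^i$ for $i\leq k-1$. Thus all terms in~\eqref{eqn:formula} are nonnegative, and the last one gives the stated bound.

(3) By~\eqref{eqn:formula}, $\sS_{k-1}$ is a combination of the tensors $T_{i-1}(Q)>0$ with positive coefficients and the tensors $0\oplus T_{i-1}(Q')\geq0$ with nonnegative coefficients, where $1\leq i\leq k-1$. The positivity of $\sH_j$ is immediate from~\eqref{eqn:formula}.
\end{proof}

\section{The Rigidity Theorem}
\label{sec:rigidity}

The following theorem is our general obstruction. Informally, it applies when the boundary contains many copies of a minimal hypersurface and the total Willmore energy is small compared with the number of copies.

\begin{thm}
\label{thm:rigidity}
Let $2\leq k\leq\frac{n+1}{2}$. Let $U\subset\bR^{n+1}$ be a smooth, compact, connected, cooriented minimal hypersurface with boundary, with fundamental forms $h_U$ and $A_U$. Suppose that $\sH_k(0,A_U)$ is not constant. Then there is a $\delta>0$ with the following property.

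Let $(X^{n+1},g)$ be a compact Riemannian manifold with boundary $M$. Suppose there are embeddings $\varphi_1,\dotsc,\varphi_m\colon U\to M$ with disjoint images, and a Lipschitz function $\zeta$ on $M$ equal to one on each image, such that
\begin{gather}
\label{eqn:close}
\|\varphi_i^\ast h-h_U\|_{C^1(U)}+\|\varphi_i^\ast A-A_U\|_{C^0(U)}+\sup_{\varphi_i(U)}|P|<\delta\qquad\text{for all $i$},\\
\label{eqn:energy}
\oint_M\bigl(|\onabla\zeta|^2+\zeta^2|V|\bigr)<\delta m .
\end{gather}
Then no $2$-admissible metric conformal to $g$ has constant $H_k$-curvature.
\end{thm}

\begin{proof}
Suppose not. Then there are manifolds $(X_j,g_j)$ satisfying the hypotheses with $\delta=\delta_j\to0$, and $2$-admissible metrics $e^{-2u_j}g_j$ with constant $H_k$-curvature $\lambda_j$.

We first find a copy of $U$ on which $u_j$ is almost constant. Omitting the index $j$, multiply~\eqref{eqn:subharmonic} by $\zeta^2$ and integrate over the closed manifold $M$. Since $n\geq3$,
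\begin{align*}
\frac12\oint\zeta^2|\onabla u|^2&\leq-2\oint\zeta\langle\onabla\zeta,\onabla u\rangle+\oint\zeta^2V\\
&\leq\frac14\oint\zeta^2|\onabla u|^2+4\oint|\onabla\zeta|^2+\oint\zeta^2|V| .
\end{align*}
By~\eqref{eqn:energy}, $\oint\zeta^2|\onabla u|^2\leq16\delta m$. The images of the $\varphi_i$ are disjoint, so on one of them the Dirichlet energy of $u$ is at most $16\delta$. Identify this image with $U$. Adding a constant to $u_j$ only rescales $\lambda_j$, so we may assume that $u_j$ has mean zero on $(U,h_U)$. By the Poincar\'e inequality, $u_j\to0$ in $L^2(U)$.

Since $U$ is minimal, \eqref{eqn:close} shows that the mean curvatures and the functions $V_j$ tend to zero uniformly on $U$. By~\eqref{eqn:subharmonic}, $\oDelta_ju_j\geq-o(1)$ on $U$. The local maximum principle for subsolutions~\cite[Theorem~8.17]{GT} then gives
\begin{equation}
\label{eqn:sup}
\limsup_{j\to\infty}\,\sup_Ku_j\leq0
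\end{equation}
for every compact subset $K$ of the interior of $U$.

Now fix an interior point $p\in U$, a closed coordinate ball $K$ centered at $p$ in the interior of $U$, and a number $\beta\in(0,1)$. Let $p_j$ be a maximum point of $u_j-\beta|x|^2$ on $K$. Since $u_j\to0$ in $L^2$, the maximum values have nonnegative lower limit. Together with~\eqref{eqn:sup}, this shows that
\[
p_j\to p\qquad\text{and}\qquad u_j(p_j)\to0 .
\]
In particular, $p_j$ is an interior point of $K$ for large $j$, and Lemma~\ref{lem:contact} applies with $\phi=\beta|x|^2$. It shows that $\onabla u_j(p_j)\to0$. It also provides forms $B_j\leq C\beta h_j$ with $\tr Q_{u_j}[B_j]\geq0$. Here and below, $C$ is independent of $j$ and $\beta$. By~\eqref{eqn:trace}, the normal derivative $\tau_j$ of $u_j$ at $p_j$ satisfies
\[
0\leq\frac n2\bigl(\tau_j-o(1)\bigr)^2\leq\tr B_j+o(1)\leq C\beta+o(1).
\]
Thus $|\tau_j|\leq C\sqrt\beta+o(1)$. Moreover, the eigenvalues of $B_j$ are at most $C\beta$ and their sum is at least $-o(1)$, so $|B_j|\leq C\beta+o(1)$. It follows from~\eqref{eqn:Q} and~\eqref{eqn:close} that
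\[
\bigl|Q_{u_j}[B_j]\bigr|+\bigl|A_j-\tau_jh_j-A_U\bigr|\leq C\sqrt\beta+o(1)\qquad\text{at $p_j$}.
\]
The identity in Lemma~\ref{lem:contact} now yields
\[
\limsup_{j\to\infty}\bigl|\lambda_j-\sH_k(0,A_U)(p)\bigr|\leq C\sqrt\beta .
\]
As $\beta$ is arbitrary, $\lambda_j\to\sH_k(0,A_U)(p)$. The sequence $(\lambda_j)$ does not depend on $p$. Therefore $\sH_k(0,A_U)$ is constant, a contradiction.
\end{proof}

The hypotheses~\eqref{eqn:close} and~\eqref{eqn:energy} involve only the geometry along the support of $\zeta$, and they are open conditions on $g$ in the $C^2$-topology.

\section{Examples}
\label{sec:example}

We give three families of examples. The first consists of slabs perforated by many catenoidal holes and proves Theorem~\ref{thm:positive}. The second is obtained by cutting these slabs so that they become balls and attaching them to a given manifold; it proves Theorem~\ref{thm:main}. The third consists of products of a small convex disc with a sphere and proves Theorem~\ref{thm:elliptic}.

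\subsection{Perforated slabs}
\label{subsec:slab}

Write $\bR^{n+1}=\{(x,t):x\in\bR^n,\ t\in\bR\}$, where $n\geq3$. Consider a hypersurface of revolution about a vertical axis. Let $r$ be the distance to the axis, and suppose that the unit normal has radial component $y(r)$. The principal curvatures are $y/r$, with multiplicity $n-1$, and $y'$. So in the notation of Lemma~\ref{lem:formula},
\begin{equation}
\label{eqn:revolution}
\kappa=\frac yr,\qquad\omega=y'-\frac yr,\qquad nH=n\kappa+\omega=r^{1-n}(r^{n-1}y)' .
\end{equation}
By~\eqref{eqn:formula}, the $H_k$-curvature in the Euclidean metric is
\begin{equation}
\label{eqn:flatHk}
\sH_k(0,A)=c_0\,\kappa^{2k-2}\bigl(nH+(2k-2)\omega\bigr).
\end{equation}

The catenoid corresponds to $y=-r^{1-n}$, $r\geq1$. Its upper half is the graph of
\[
f_\infty(r)=\int_1^r(s^{2n-2}-1)^{-1/2}\,ds,
\]
which is bounded because $n\geq3$. It has $H=0$, $\kappa=-r^{-n}$ and $\omega=nr^{-n}$. Hence $\sH_k(0,A)$ is a positive multiple of $r^{-n(2k-1)}$ for every $k\geq2$. Let $U$ be the part of the graph over the ball $E:=\{|x-3e_1|\leq\frac12\}$. Then $U$ satisfies the hypothesis of Theorem~\ref{thm:rigidity} for every $2\leq k\leq\frac{n+1}{2}$. Let $\delta$ be the smallest of the corresponding constants.

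Set $\chi(s):=e^{-s/(1-s)}$ for $s<1$ and $\chi(s):=0$ for $s\geq1$. This function is smooth, and $\chi'=-(1-s)^{-2}\chi$ for $s<1$. Let $d$ be large and put $L:=d^n$. We construct a domain $\Omega_d$ which is symmetric in $t$, and describe its upper boundary.

\emph{The holes.} For $r\geq1$ let
\[
q(r):=r^{1-n}\chi\Bigl(\frac{r-1}{d}\Bigr),\qquad f_d(r):=\int_1^r\frac{q}{\sqrt{1-q^2}}\,ds .
\]
Then $f_d\leq f_\infty$, and $f_d$ equals a constant $t_0$ for $r\geq d+1$. Let $z_1,\dotsc,z_m$ be the points of $(2d+4)\bZ^n$ with $|z_i|\leq L/4$. The balls $\{|x-z_i|\leq d+1\}$ are disjoint and lie in $\{|x|<L/2\}$, and $m\geq c(L/d)^n$ with $c=c(n)>0$. Over $\{1\leq|x-z_i|\leq d+1\}$, the upper boundary is $t=f_d(|x-z_i|)$. There are no points of $\Omega_d$ over $\{|x-z_i|<1\}$. Here $y=-q$, so for $1\leq r<d+1$,
\begin{equation}
\label{eqn:hole}
\kappa=-r^{-n}\chi<0,\qquad nH=-\frac{r^{1-n}}{d}\chi'>0,\qquad\omega=nH-n\kappa>0,
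\end{equation}
where $\chi$ and $\chi'$ are evaluated at $(r-1)/d$. Note that $|\kappa|/\omega\leq|\kappa|/(nH)\to0$ as $r\to d+1$.

\emph{The faces.} Over the rest of $\{|x|\leq L\}$, the upper boundary is $t=t_0$.

\emph{The rim.} Let $w:=t_0\big/\int_0^1\chi(1-\chi^2)^{-1/2}\,ds$, which is bounded independently of $d$. For $L\leq r=|x|\leq L+w$ take
\[
y(r):=\chi\Bigl(\frac{L+w-r}{w}\Bigr),\qquad t=t_0-\int_L^r\frac{y}{\sqrt{1-y^2}}\,ds .
\]
The choice of $w$ makes $t$ vanish at $r=L+w$. For $r>L$ we have $y>0$ and $y'\geq y/w\geq y/r$. Thus $\kappa>0$ and $\omega\geq0$ on the rim.

At $r=1$ in each hole, and at $r=L+w$, we have $|y|=1$ and $y'\neq0$. So the square of the height is a smooth function of $r$ with a simple zero there. Therefore
\[
\Omega_d=\{(x,t):x\in G,\ t^2\leq F(x)\},
\]
where $G$ is the closed ball of radius $L+w$ with the open unit balls about the $z_i$ removed, and $F$ is a smooth defining function for $G$ which is positive in the interior. In particular, $\Omega_d$ is a smooth compact domain with connected boundary.

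\begin{lem}
\label{lem:slab}
For large $d$, the Euclidean domain $\Omega_d$ satisfies~\eqref{eqn:close} and~\eqref{eqn:energy}. The images of the $\varphi_i$ lie over the balls $z_i+E$, and $\zeta$ vanishes on the rim.
\end{lem}

\begin{proof}
Define $\varphi_i(x,f_\infty(|x|)):=(x+z_i,f_d(|x|))$ for $x\in E$. Since $f_d\to f_\infty$ smoothly on compact subsets of $(1,\infty)$, condition~\eqref{eqn:close} holds for large $d$.

Let $\zeta$ equal one for $|x|\leq L/2$, vanish for $|x|\geq L$, and be linear in $|x|$ in between. The boundary is flat where $\onabla\zeta\neq0$. Hence $\oint|\onabla\zeta|^2\leq CL^{n-2}\leq Cd^{-n}m$.

On the support of $\zeta$, the function $V=\frac n2H^2$ vanishes outside the holes. By~\eqref{eqn:hole} and the bound $q\leq r^{1-n}$, the integral of $V$ over one hole is at most
\[
Cd^{-2}\int_1^\infty r^{2-2n}\,\frac{r^{n-1}\,dr}{\sqrt{1-r^{2-2n}}}=Cd^{-2}\sup f_\infty .
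\]
Thus the left side of~\eqref{eqn:energy} is at most $Cd^{-2}m$, where $C$ depends only on $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $\Omega=\Omega_d$ be as in Lemma~\ref{lem:slab}. Assertion (2) depends only on the conformal class and follows from Theorem~\ref{thm:rigidity}.

For (1), set $\psi:=\frac12\bigl(|x|^2-\frac{1}{2n}t^2\bigr)$ and $g:=e^{-2\varepsilon\psi}(dx^2+dt^2)$. For $1\leq j\leq n$,
\[
\sigma_j(\nabla^2\psi)=\binom nj-\frac1{2n}\binom n{j-1}>0 .
\]
The Schouten tensor of $g$ is $\varepsilon\nabla^2\psi+O(\varepsilon^2)$, so $g\in\Gamma_n^+$ for small $\varepsilon>0$. By~\eqref{eqn:conformal}, it remains to show that $\sH_j(Q,\widehat A)>0$, where
\[
Q=\varepsilon\,\iota^\ast\nabla^2\psi+O(\varepsilon^2),\qquad\widehat A=\widehat\kappa h+\omega\,e\otimes e,\qquad\widehat\kappa=\kappa-\varepsilon\,\eta\psi .
\]

Let $Z\subset\partial\Omega$ be the union of the two closed flat faces. On $Z$ we have $\eta\psi=-t_0/(2n)<0$ and $\iota^\ast\nabla^2\psi=h$. Hence there is a neighborhood $W$ of $Z$ in $\partial\Omega$ on which, for all small $\varepsilon$:
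\begin{itemize}
\item $\widehat\kappa>\kappa\geq-\omega/(2n)$, by the observation after~\eqref{eqn:hole};
\item $\sigma_i(Q)=\alpha_i\varepsilon^i\binom ni$ and $\sigma_i(Q')=\beta_i\varepsilon^i\binom{n-1}i$ for $0\leq i\leq n-1$, with $\alpha_i,\beta_i\in[\frac34,\frac54]$.
\end{itemize}
On $W$, the $i$-th bracket in the formula~\eqref{eqn:formula} for $\sH_j$ equals
\[
\varepsilon^i\binom{n-1}{i}\bigl[n\alpha_i\widehat\kappa+(2j-2i-1)\beta_i\omega\bigr].
\]
This is positive. Indeed, $\omega\geq0$ and $n\widehat\kappa>-\omega/2$, so $n\alpha_i\widehat\kappa>-\frac58\omega$, whereas the second summand is at least $\frac34\omega$. The powers of $\widehat\kappa$ multiplying the brackets are even, and the last exponent is zero. Hence $\sH_j(Q,\widehat A)>0$ on $W$.

On the compact set $\partial\Omega\setminus W$ we have $\kappa\neq0$, $H>0$ and $\omega\geq0$. So $\sH_j(0,A)>0$ there by~\eqref{eqn:flatHk}, and $\sH_j(Q,\widehat A)>0$ for small $\varepsilon$ by continuity.
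\end{proof}

\subsection{Subdomains of an arbitrary manifold}
\label{subsec:general}

Condition~\eqref{eqn:energy} is insensitive to changes of the boundary near a submanifold of codimension at least two. We use this to remove the topology of $\Omega_d$.

\begin{lem}
\label{lem:ball}
There is a smooth compact domain $\Omega'\subset\bR^{n+1}$, diffeomorphic to a ball, which satisfies~\eqref{eqn:close} and~\eqref{eqn:energy} with a function $\zeta'$ vanishing on a nonempty open subset of $\partial\Omega'$.
\end{lem}

\begin{proof}
Fix $\Omega_d$ and $\zeta$ as in Lemma~\ref{lem:slab}. Since $n\geq3$, there are disjoint smooth embedded arcs $\gamma_1,\dotsc,\gamma_m$ in $G$ such that $\gamma_i$ joins the sphere $\{|x-z_i|=1\}$ to the outer boundary of $G$. We choose them to meet $\partial G$ transversally and only at their endpoints, and to avoid all the balls $z_j+E$.

The set $\Lambda\subset\partial\Omega_d$ lying over these arcs is a union of smooth closed curves, and so has codimension $n-1\geq2$. For small $s>0$, let $\xi_s$ be the truncation to $[0,1]$ of
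\[
\frac{\log\bigl(\dist(\cdot,\Lambda)/s^2\bigr)}{\log(1/s)} .
\]
Then $\xi_s$ vanishes within distance $s^2$ of $\Lambda$, equals one at distance at least $s$, and satisfies $\oint|\onabla\xi_s|^2\to0$ as $s\to0$. Fix $s$ so small that $\zeta':=\zeta\xi_s$ equals one on each $\varphi_i(U)$ and still satisfies~\eqref{eqn:energy}.

Choose a thin open neighborhood $N$ of the arcs such that $\zeta'$ vanishes over a neighborhood of its closure. Remove from $G$ thinner tubular neighborhoods of the arcs, and round the corners inside $N$. The resulting domain $G'$ is obtained from a ball by pushing in its boundary along $m$ disjoint arcs, so it is diffeomorphic to a ball. By a partition of unity, $G'$ has a defining function $F'$ which equals $F$ outside $N$. Set
\[
\Omega':=\{(x,t):x\in G',\ t^2\leq F'(x)\}.
\]
Any two defining functions of $G'$ are joined by a segment of defining functions, so the diffeomorphism type of $\Omega'$ depends only on $G'$. Taking $F'$ to correspond to $1-|x|^2$ shows that $\Omega'$ is a ball. Finally, $\Omega'$ agrees with $\Omega_d$ near the support of $\zeta'$, so~\eqref{eqn:close} and~\eqref{eqn:energy} hold.
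\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Push the boundary of $X$ inward within a coordinate half-ball contained in $O$. This gives a smooth domain $X_1\subset X$, diffeomorphic to $X$, such that $\operatorname{Int}(X)\setminus X_1$ is a nonempty connected open subset of $O$. Choose a point $p$ in this set, and use normal coordinates at $p$ to place there a copy $\rho\,\Omega'$ of the domain of Lemma~\ref{lem:ball}, with $\rho>0$ small. Join $X_1$ to $\rho\,\Omega'$ by a thin tube in $O$, attached away from the support of $\zeta'$, and round the corners. The resulting domain $X'\subset X$ is a boundary connected sum of $X_1$ with a ball. So it is diffeomorphic to $X$, and it equals $X$ outside $O$.

As $\rho\to0$, the pullbacks of $\rho^{-2}g$ to $\Omega'$ converge smoothly to the Euclidean metric. Hence $(X',\rho^{-2}g)$ satisfies~\eqref{eqn:close} and~\eqref{eqn:energy} for small $\rho$, with $\zeta'$ extended by zero. So does $(X',\rho^{-2}g')$ for all $g'$ close to $g$ in $C^2$. Theorem~\ref{thm:rigidity} gives the conclusion.
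\end{proof}

\subsection{Products of a disc and a sphere}
\label{subsec:product}

Fix $2\leq k\leq\frac{n+1}{2}$. Let $\Sigma$ be the complete simply connected surface of constant curvature $K$, and let $g_0=g_\Sigma\oplus g_S$ be the product metric on $\Sigma\times S^{n-1}$, where the sphere has radius one. Its Schouten tensor is
\[
P=(-a\,g_\Sigma)\oplus b\,g_S,\qquad a=\frac{n-2-2K}{2n},\qquad b=\frac{(n-2)(n+1)-2K}{2n(n-1)} .
\]
We choose $K$ such that
\begin{equation}
\label{eqn:choice}
a>0,\qquad b>0,\qquad g_0\in\Gamma_k^+ .
\end{equation}
Since $k\leq n-1$, any $K$ slightly smaller than $\frac{n-2}{2}$ will do.

If $K=-1$, then $a=b=\frac12$, and $\Sigma\times S^{n-1}$ is conformal to the complement of a line in $\bR^{n+1}$. Expanding $(1-x)^2(1+x)^{n-1}$ shows that in this case
\[
\sigma_j^{g_0}=2^{-j}\binom{n+1}{j}\frac{(n+1-2j)^2-(n+1)}{n(n+1)} .
\]
So when $(n+1-2k)^2>n+1$ we can, and do, take $K=-1$.

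Let $D\subset\Sigma$ be a smooth convex disc with perimeter $\ell$, and set $X=D\times S^{n-1}$. Let $t\in\bR/\ell\bZ$ be arclength on $\partial D$, and let $\omega(t)\geq0$ be its geodesic curvature. Then
\[
h=dt^2+g_S,\qquad A=\omega\,dt^2,\qquad\iota^\ast P=-a\,dt^2+b\,g_S .
\]
Set $C_0:=\tr\iota^\ast P=(n-1)b-a$, which is positive because $g_0\in\Gamma_2^+$.

We now specify $D$. Choose $\theta\in(0,1)$ with $C_0\theta<\frac a4(1-\theta)$. Let $D_0\subset\bR^2$ be a smooth convex domain obtained from a round disc by cutting off a very small cap and rounding the two corners. Parametrize $\partial D_0$ by $\bR/\bZ$ at constant speed. If the cap is small enough, there are nonempty open arcs $I_1,I_2\subset\bR/\bZ$ such that $I_1$ has length $1-\theta$, the closure of $I_1$ lies in the interior of the circular part, and the closure of $I_2$ lies in the interior of the straight part.

Every smooth function on $\bR/\bZ$ with mean zero is a second derivative. By the choice of $\theta$, there are therefore smooth functions $\Phi_1,\Phi_2$ on $\bR/\bZ$ such that
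\begin{equation}
\label{eqn:Phi}
\Phi_i''<-C_0\ \text{ outside $I_i$}\quad(i=1,2),\qquad\Phi_1''\leq\frac a4\ \text{ everywhere}.
\end{equation}

Use a central projection chart of $\Sigma$. In such a chart geodesics are straight lines, and we may take the metric to be Euclidean at the origin. Let $D$ be the image of $\varepsilon D_0$. Then $D$ is convex, and $\ell$ is comparable to $\varepsilon$. After rescaling by $\varepsilon^{-1}$, the curves $\partial D$ converge smoothly to $\partial D_0$ as $\varepsilon\to0$. Hence, for small $\varepsilon$,
\begin{equation}
\label{eqn:omega}
\omega(t)\geq\frac c\ell\ \text{ if }\ \frac t\ell\in I_1,\qquad\omega(t)=0\ \text{ if }\ \frac t\ell\in I_2 .
\end{equation}
Here and below, $c$ and $C$ are positive constants independent of $\varepsilon$.

\begin{lem}
\label{lem:product}
If $\varepsilon$ is small enough, then $g_0$ has a $C^2$-neighborhood on $X$ in which no metric is conformal to an elliptic $k$-admissible metric with constant $H_k$-curvature.
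\end{lem}

\begin{proof}
Fix $\varepsilon$. Suppose that $g_j\to g_0$ in $C^2(X)$, and that $e^{-2u_j}g_j$ is elliptic, $k$-admissible, and has constant $H_k$-curvature. For $i=1,2$, set $\phi_i(t):=\ell^2\Phi_i(t/\ell)$. Then
\[
|\phi_i|\leq C\ell^2,\qquad|\phi_i'|\leq C\ell,\qquad|\phi_i''|\leq C .
\]
Let $p_{ij}$ be a maximum point of $u_j-\phi_i$ on $M$. Each value $u_j(p_{ij})$ is within $C\ell^2$ of $\max_Mu_j$, so
\begin{equation}
\label{eqn:values}
|u_j(p_{1j})-u_j(p_{2j})|\leq C\ell^2 .
\end{equation}

Apply Lemma~\ref{lem:contact} at $p_{ij}$. It provides forms $B_{ij}$ which are bounded above and satisfy $\tr Q_{u_j}[B_{ij}]\geq0$. By~\eqref{eqn:trace}, the forms $B_{ij}$ and the normal derivatives $\tau_{ij}$ are then bounded as $j\to\infty$. Pass to a subsequence along which $p_{ij}\to p_i$, $B_{ij}\to B_i$ and $\tau_{ij}\to-\kappa_i$, and along which the differences in~\eqref{eqn:values} converge. We have $B_i\leq\phi_i''\,dt^2$. The limiting tensors at $p_i$ are
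\begin{align*}
A_i&=\kappa_ih+\omega\,dt^2,\\
Q_i&=\iota^\ast P+B_i-\kappa_i\omega\,dt^2+(\phi_i')^2dt^2-\tfrac12\bigl((\phi_i')^2+\kappa_i^2\bigr)h .
\end{align*}
They satisfy $Q_i\in\oG{k-1}$ and $\sS_{k-1}(Q_i,A_i)\geq0$. Since the $H_k$-curvature is constant, \eqref{eqn:values} gives
\begin{equation}
\label{eqn:compare}
\sH_k(Q_1,A_1)=\mu\,\sH_k(Q_2,A_2)\qquad\text{for some }0<\mu\leq e^{C\ell^2}.
\end{equation}

Lemma~\ref{lem:formula}(1) shows that $\kappa_i\geq0$. As $\omega\geq0$, it follows that
\begin{equation}
\label{eqn:upper}
Q_i\leq\Bigl(-a+\phi_i''+\tfrac12(\phi_i')^2\Bigr)dt^2+\Bigl(b-\tfrac12(\phi_i')^2\Bigr)g_S-\tfrac12\kappa_i^2h .
\end{equation}
Taking the trace yields
\[
0\leq\tr Q_i\leq C_0+\phi_i''-\frac n2\kappa_i^2 .
\]
This has two consequences. First, $\phi_i''\geq-C_0$ at $p_i$, so $t(p_i)/\ell\in I_i$ by~\eqref{eqn:Phi}. Second, $\kappa_i\leq C$. Moreover, $Q_i\leq Ch$ by~\eqref{eqn:upper} and $\tr Q_i\geq0$, so $|Q_i|\leq C$.

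At $p_2$ we have $\omega=0$ by~\eqref{eqn:omega}. Hence $|\sH_k(Q_2,A_2)|\leq C$.

At $p_1$, for small $\ell$, \eqref{eqn:Phi} and~\eqref{eqn:upper} give
\[
Q_1(\partial_t,\partial_t)\leq-a+\frac a4+C\ell^2\leq-\frac a2 .
\]
By Lemma~\ref{lem:formula}(2) and~\eqref{eqn:omega}, $\sH_k(Q_1,A_1)\geq c/\ell$.

Now~\eqref{eqn:compare} implies that $c/\ell\leq Ce^{C\ell^2}$. This is false if $\varepsilon$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
Fix $\varepsilon$ as in Lemma~\ref{lem:product}. Let $\psi$ be a smooth function on $D$ with $\eta\psi=-1$ on $\partial D$, and set $g:=e^{-2s\psi}g_0$ for small $s>0$. By~\eqref{eqn:choice}, $g\in\Gamma_k^+$. The second fundamental form of $g$ is a positive multiple of $sh+\omega\,dt^2$, so the boundary is strictly convex. The restriction $Q$ of the Schouten tensor of $g$ to $TM$ lies in $\Gamma_{k-1}^+$, and its further restriction $Q'$ to $TS^{n-1}$ is close to $b\,g_S>0$. By Lemma~\ref{lem:formula}(3), $S_{k-1}^g>0$ and $H_j^g>0$ for $1\leq j\leq k$.

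These conditions are open in $C^2$, so (1) holds near $g$. By Lemma~\ref{lem:product} and conformal invariance, (2) also holds near $g$. Finally, if $K=-1$, then $(X,g)$ is conformal to the solid torus obtained by rotating $D$, viewed in the upper half-plane, about the boundary line of that half-plane in $\bR^{n+1}$.
\end{proof}

\end{document}
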